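\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\Rp}{\mathbb R_{>0}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\RR}{\mathsf R}
\newcommand{\LL}{\mathsf L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm M}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

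\title{Godement--Jacquet theory for $\GL_n$ of a two-dimensional local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the local functional equation of Godement and Jacquet for $\GL_n$ over a two-dimensional local field, in equal and in mixed characteristic. It holds for every irreducible admissible representation at the critical level, cuspidal or not. We then show that the resulting gamma factors lift those of the residue field.
\end{abstract}

\subsection*{Introduction}
This paper concerns zeta integrals on $\GL_n(F)$, where $F$ is a complete discrete valuation field whose residue field $K$ is a non-archimedean local field. Fesenko \cite{Fes} introduced integration over such fields in order to generalise Tate's thesis, and he and Morrow \cite{Mor1} studied abelian zeta integrals. Morrow \cite{Mor2} lifted the Haar integral from $\GL_n(K)$ to $\GL_n(F)$, with the Langlands programme in view, and suggested that the theory of Godement and Jacquet \cite{GJ} might be generalised as well.

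Invariant measures have since been constructed on all smooth algebraic groups over $F$ by Ma and Zhu \cite{MZ}, and a category of representations is provided by Gaitsgory and Kazhdan \cite{GK1,GK2}. The only non-abelian local factors known to us, however, are those of Finkelberg and Kazhdan \cite{FK}, for cuspidal representations of $\GL_2$. Such representations are constructed by Braverman and Kazhdan \cite{BK3}.

We treat every $n$ and every $F$, with no cuspidality assumption. As for loop groups, representations of $\GL_n(F)$ are projective and have a level. We work at the critical level, which is the one at which $\GL_n(F)$ acts on test functions on matrices. Let $\OO$ be the ring of integers of $F$, let $t$ be a prime, and put $E=\M_n(\OO)$. The \emph{conductor} of a representation $V$ is the least valuation $m$ of $\det d$, over the invertible $d\in tE$ such that $V$ has a non-zero matrix coefficient $f$ which is left invariant under $1+dE$. For such a minimal $d$, and a Schwartz--Bruhat function $\Phi$ on $E/dE$, we form
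\[Z(\Phi,f,s)=\int_{\GL_n(\OO)}\Phi(x)f(x)\,|\det x|^{s-\frac{m+1}2}\,dx .\]
A dual integral $\check Z$ is formed from the Fourier transform of $\Phi$ and from $g\mapsto f(g^{-1})$. The main result, theorem \ref{main}, states that for irreducible admissible $V$ these integrals are rational functions, and that
\[\check Z(\Phi,f,1-s)=\gamma(s,V,\psi)\,Z(\Phi,f,s)\tag{$\ast$}\]
with a non-zero factor $\gamma(s,V,\psi)$ which is independent of $d$, $f$ and $\Phi$.

The paper is arranged as follows.

The first section constructs the Fourier transform on $\M_n(F)$ and defines the representations to be studied. The test functions are those of Kapranov \cite{Kap}; see also \cite{Kaz}. The second section defines the zeta integrals and a non-abelian Gauss integral which relates them; compare \cite{Bus,BK1} for local fields. Our conductor is modelled on Deligne's good lattice pairs for connections \cite{Del,BE}.

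In the third section we prove that the Gauss integral is a scalar. The underlying idea is Tate's comparison of two test functions, and it is here that the level matters. The critical level plays a similar role for the Hecke algebras of \cite{BK2}.

In the fourth and fifth sections we prove that this scalar is a non-zero rational function, and deduce $(\ast)$. As in Weil's treatment \cite{Wei} of Tate's thesis, one must control the singular orbits. There are in general infinitely many of them, and no finiteness theorem for Jacquet modules is at hand. We obtain the required finiteness from the minimality of $m$ and the result of the third section.

Finally we show that every irreducible representation of $\GL_n(K)$ lifts to one of $\GL_n(F)$ with the same gamma factor, and that gamma factors are stable under highly ramified twists.

\subsection*{Notation}
The field $F$ is $K((t))$ or a finite extension of $\mathbb Q_p\{\{u\}\}$ \cite{IHLF}, and we fix such a presentation. Each $\OO/t^r$ is finite over $K$ or over some $(\mathbb Z/p^i)((u))$. So $\OO$-modules of finite length are second countable, locally compact and totally disconnected. Linear maps between them are continuous, and open onto closed images. Length is denoted by $\ell$, and lattices carry the inverse limit topology. The residue field of $K$ has $q$ elements, and $\varpi\in\OO^\times$ lifts a prime of $K$.

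Put $G=\GL_n(F)$, $P=\GL_n(\OO)$ and $P(r)=1+t^rE$. For $g\in G$, let $\nu(g)$ be the valuation of $\det g$, and let $w(g)$ be the valuation in $K$ of the residue of $t^{-\nu(g)}\det g$. For $B\subseteq G$, write $B_{a,l}$ for the subset where $(\nu,w)=(a,l)$. Put $P_l=P_{0,l}$, and $|\det k|=q^{-w(k)}$ for $k\in P$.

By a \emph{bounded set} we mean a set $B=\{g:g,g^{-1}\in t^{-r}E\}$, topologised by $g\mapsto(g,g^{-1})$. The quotient $P\backslash B$ is compact, because a sublattice of $\OO^n$ is reached by finitely many choices of a hyperplane in $K^n$.

A \emph{smooth $P$-module} is a smooth complex representation $W$ of some $P/P(r)$. Its coinvariants under $S\subseteq P$ are written $W_S$, and $[u]$ is the class of $u$. Call $S$ \emph{quasi-unipotent} if its image in each $P/P(r)$ is an increasing union of compact open subgroups; $P(1)$ is an example. Then $W\mapsto W_S$ is exact, and smooth positive characters of $S$ are trivial.

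Fix a character $\psi$ of $F/\OO$ which is continuous on each $t^{-r}\OO/\OO$ and non-trivial on $t^{-1}\OO$. For lattices $\Lambda'\subseteq\Lambda$ in $\M_n(F)$, the pairing $\psi(\tr xy)$ makes $\Lambda/\Lambda'$ Pontryagin dual to $\Lambda'^\perp/\Lambda^\perp$. We have $E^\perp=E$.

\section{Integration on $\M_n(F)$ and the critical level}

Choose Haar measures on all quotients $\Lambda/\Lambda'$ of lattices in $\M_n(F)$, compatibly in towers. Two such choices differ by factors of the form $c_\Lambda/c_{\Lambda'}$.

\begin{definition}
A \emph{test function} is a family $\Psi$ of functions $\Psi_{\Lambda/\Lambda'}\in C_c^\infty(\Lambda/\Lambda')$, compatible under restriction when $\Lambda$ decreases and under integration along fibres when $\Lambda'$ increases. The space of test functions is denoted by $\Sch$.
\end{definition}

Each map $\Sch\to C_c^\infty(\Lambda/\Lambda')$ is surjective. A test function defines compatible measures on the quotients $E/\Lambda'$. We denote them by $\Psi(dx)$, and their total mass by $\int_E\Psi$.

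The substitutions $\Psi(x)\mapsto\Psi(gxh)$ and the Fourier transform with kernel $\psi(-\tr xy)$ carry one choice of measures to another. Each therefore defines an operator on $\Sch$ up to a single positive constant. Normalise the Fourier transform $\FF$ by $\int_E\FF\Psi=\int_E\Psi$.

Let $\wt G$ be the group of all operators $\Psi(x)\mapsto\Psi(xg)$, in all normalisations. It is a central extension of $G$ by $\Rp$. We write $\RR(g)$ for the action of $g\in\wt G$, and $\wt B$ for the preimage of $B\subseteq G$. We regard $P$ as a subgroup of $\wt G$ by requiring it to preserve $\int_E$. The operator $\LL(g)=\FF\RR(g)\FF^{-1}$ is a normalisation of $\Psi(x)\mapsto\Psi(g^{-1}x)$. Since $\FF^2$ is $x\mapsto-x$, we also have $\RR(g)=\FF\LL(g)\FF^{-1}$.

\begin{lemma}\label{comm}
$\RR(g)\LL(h)=\langle g,h\rangle\,\LL(h)\RR(g)$, where $\langle g,h\rangle=q^{\nu(g)w(h)-w(g)\nu(h)}$.
\end{lemma}
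\begin{proof}
The commutator is a positive scalar. It is bimultiplicative, so it depends only on $\det g$ and $\det h$, and conjugation by $\FF$ shows that it is alternating. It is thus enough to treat $h\in P$ and $g^{-1}\in E$. Apply $\int_E$ to both sides. This identifies the commutator with the modulus of left multiplication by $h$ on $Eg/E$, which is $|\det h|^{-\nu(g)}$.
\end{proof}

\begin{lemma}\label{section}
There is a section $g\mapsto\dot g$ of $\wt G\to G$, extending the one over $P$, such that every map $g\mapsto(\RR(\dot g)\Psi)_{\Lambda/\Lambda'}$ is locally constant on bounded sets. Its cocycle is locally constant on bounded sets.
\end{lemma}
\begin{proof}
We may assume $\Lambda'\subseteq E\subseteq\Lambda$. Choose lattices with $\Lambda_2\subseteq\Lambda'g\subseteq\Lambda g\subseteq\Lambda_1$ for all $g\in B$. The integral kernel of $\Psi_{\Lambda_1/\Lambda_2}\mapsto(\RR(g)\Psi)_{\Lambda/\Lambda'}$ is a Haar measure on the subgroup
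\[J_g=\{(x,xg):x\in\Lambda\}\subseteq\Lambda/\Lambda'\times\Lambda_1/\Lambda_2 .\]
This subgroup is the image of a linear map depending continuously on $g$. It is also the kernel of one, namely $(x,y)\mapsto x-yg^{-1}$. So for compact open subgroups $C_1\subseteq C_2$ of the product, the image of $J_g\cap C_2$ in the finite group $C_2/C_1$ is locally constant in $g$.

For a given $\Psi$, the functions $(\RR(g)\Psi)_{\Lambda/\Lambda'}$ have, locally in $g$, a common compact support and a common open group of periods. Hence, locally in $g$, the operator can be normalised so as to be constant on any given finite set of test functions.

Now fix $\Psi_0$ whose components are non-negative, and positive at $0$, with $\int_E\Psi_0=1$. Define $\dot g$ by $\int_E\RR(\dot g)\Psi_0=1$. This has the first property, and its cocycle is $\int_E\RR(\dot g)\RR(\dot h)\Psi_0$.
\end{proof}

Let $\wh G$ be the set $\wt G$ with the product $g*h=\langle g,h\rangle^{1/2}gh$. The two products agree on $P$, and on elements with $w=0$. By lemma \ref{comm}, the conjugation operators
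\[\mathsf C(g)=\LL(g)\RR(g)=\RR(g)\LL(g)\]
define an action of $\wh G$ in which $c\in\Rp$ acts by $c^2$. In particular the preimage of $F^\times$ is central in $\wh G$. The critical level is half the level of this adjoint action.

\begin{definition}
A \emph{representation} (at the critical level) is a complete Hausdorff complex vector space $V$, whose open subspaces form a basis at $0$, with a linear action of $\wh G$ in which $c\in\Rp$ acts by $c$. For each bounded set $B$ and open subspace $U$ we require that
\begin{enumerate}
\item $U_B=\{v:\wt Bv\subseteq U\}$ is open;
\item for some $r$, $(k-1)V\subseteq U$ for all $k\in P(r)$;
\item each map $g\mapsto\dot gv\bmod U$ is locally constant on $B$.
\end{enumerate}
Morphisms are continuous. A non-zero $V$ is \emph{irreducible} if, for every proper open subspace $U$, the $U_B$ form a basis at $0$.
\end{definition}

For $F=K((t))$ these are the notions of \cite{GK1}, written for inverse limits of surjective systems in place of pro-vector spaces. (The system $(U_B)$ is a subobject in that category.) An irreducible $V$ has no closed invariant subspaces other than $0$ and $V$, and a non-zero morphism out of it is a topological embedding.

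A representation is the inverse limit of its quotients $W$ by $P$-stable open subspaces. These are smooth $P$-modules, which we call its \emph{discrete quotients}. For quasi-unipotent $S$ put $V_S=\varprojlim W_S$. By exactness, a topological embedding $V\to V'$ induces an injection $V_S\to V'_S$.

Suppose that $S$ and $gSg^{-1}$ are subgroups of $P$. By lemma \ref{section}, conjugation by a lift of $g$ matches their images in $\wh G$ up to a smooth positive character. So if $S$ is quasi-unipotent, that lift induces $V_S\cong V_{gSg^{-1}}$.

\begin{remark}\label{schur}
$V$ is \emph{admissible} if every $V_{P(r)}$ is discrete. If $V$ is irreducible, then $\End V$ is a division algebra, and the discrete quotients of $V$ have countable dimension. So $\End V=\C$ if $V$ is also admissible. We shall use admissibility only through this consequence.
\end{remark}

For a smooth $P$-module $W$, let $\Ind W$ be the space of functions $\phi:\wh G\to W$ such that $\phi(ck*g)=ck\phi(g)$ for $c\in\Rp$, $k\in P$, and $\phi(\dot g)$ is locally constant on bounded sets. The subspaces of functions vanishing on some $\wt B$ form a basis at $0$. By lemma \ref{section} and the compactness of $P\backslash B$, this is a representation under right translation. Evaluation at $1$ identifies morphisms $V\to\Ind W$ with continuous $P$-maps $V\to W$.

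\section{Zeta integrals on $\GL_n(F)$}

From now on $d$ denotes a matrix $\diag(t^{a_1},\dots,t^{a_n})$ with all $a_i\ge1$. Its \emph{degree} is $m=\sum a_i$. Put
\[N=N_d=1+dE,\qquad \check N=1+Ed=d^{-1}Nd .\]
Then $N\backslash P$ is open in $E/dE$, and each $N\backslash P_l$ is open and closed in $E/dE$. The same holds for $P/\check N$ and $P_l/\check N$ in $E/Ed$.

Give $\OO/t^a$ the measure which is self-dual for $\psi(t^{-a}xy)$. Let $dx$ and $dk$ be the product measures on $E/dE$ and $E/Ed$. For $\Phi\in C_c^\infty(E/dE)$ put
\[\wh\Phi(k)=\int_{E/dE}\Phi(x)\,\psi(\tr d^{-1}xk)\,dx\qquad(k\in E/Ed).\]
If $\Phi\,dx=(\FF\Psi)(dx)$, then $\wh\Phi(k)=\Psi_{Ed^{-1}/E}(kd^{-1})$. So $d$ has a unique lift $\wt d$ such that
\begin{equation}\label{lift}
\Phi\,dx=(\FF\Psi)(dx)\ \text{ on }E/dE\quad\Longrightarrow\quad\wh\Phi\,dk=(\RR(\wt d)^{-1}\Psi)(dk)\ \text{ on }E/Ed .
\end{equation}

\begin{definition}
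A \emph{$d$-coefficient} of $V$ is a function $f(g)=\lambda(gv)$ on $\wh G$, where $v\in V$ and $\lambda$ is an $N_d$-invariant functional with open kernel. The \emph{conductor} of $V\ne0$ is the least degree of a $d$ with $V_{N_d}\ne0$. The \emph{zeta integrals} of $f$ are
\begin{align*}
Z(\Phi,f,s)&=\int_{N\backslash P}\Phi(x)\,f(x)\,|\det x|^{s-\frac{m+1}2}\,dx,\\
\check Z(\Phi,f,s)&=\int_{P/\check N}\wh\Phi(k)\,f(\wt d*k^{-1})\,|\det k|^{s-\frac{m+1}2}\,dk .
\end{align*}
Each is understood as the sum over $l$ of the integrals over $P_l$, and is thus a Laurent series in $q^{-s}$.
\end{definition}

Our goal is the following.

\begin{theorem}\label{main}
Let $V$ be an irreducible representation with $\End V=\C$, for example an irreducible admissible one, and let $m$ be its conductor. Let $d$ range over the matrices of degree $m$, $f$ over the $d$-coefficients of $V$, and $\Phi$ over $C_c^\infty(E/dE)$.
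\begin{enumerate}
\item The series $Z(\Phi,f,s)$ and $\check Z(\Phi,f,s)$ converge in a right half-plane. They are rational functions of $q^{-s}$, with a common denominator.
\item There is a unique $\gamma(s,V,\psi)\in\C(q^{-s})$ such that, for all $d$, $f$ and $\Phi$,
\[\check Z(\Phi,f,1-s)=\gamma(s,V,\psi)\,Z(\Phi,f,s).\]
\item There are $a\in\mathbb Z$, $0\le j\le n$ and $\varepsilon,\alpha_1,\dots,\alpha_j\in\C^\times$ such that
\[\gamma(s,V,\psi)=\varepsilon\,q^{-as}\prod_{i=1}^j\frac{1-\alpha_iq^{-s}}{1-\alpha_i^{-1}q^{s-1}} .\]
\end{enumerate}
\end{theorem}

In particular the $Z(\Phi,f,s)$ generate a fractional ideal of $\C[q^{\pm s}]$, which defines an $L$-factor as in \cite{GJ}.

The proof occupies the next three sections. We begin with a vector-valued form of the integrals. Put $T=q^{-s+(m+1)/2}$. For a smooth $P$-module $W$ and $\Phi\in C_c^\infty(E/dE)\otimes W$, put
\begin{align*}
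Z_l(\Phi)&=\int_{N\backslash P_l}[x\Phi(x)]\,dx\in W_N,& Z&=\sum_lZ_l\,T^l,\\
\check Z_l(\Phi)&=\int_{P_l/\check N}[k^{-1}\wh\Phi(k)]\,dk\in W_{\check N},&\check Z&=\sum_l\check Z_l\,(q^m/T)^l .
\end{align*}
Passing to the limit over discrete quotients, we have
\[Z(\Phi,f,s)=\lambda\bigl(Z(\Phi\otimes v)\bigr),\qquad\check Z(\Phi,f,1-s)=\lambda\bigl(\wt d\,\check Z(\Phi\otimes v)\bigr).\]

\begin{lemma}\label{gauss}
There is a unique linear map $\Gamma(T)=\sum\Gamma_lT^l:W_{\check N}\to W_N((T))$ such that $Z(\Phi)=\Gamma(T)\check Z(\Phi)$ whenever $\wh\Phi$ is supported in $P/\check N$. It is natural in $W$.
\end{lemma}
\begin{proof}
Let $P$ act by $(h\Phi)(x)=h\Phi(xh)$. Both $Z$ and $\check Z$ are then multiplied by $(q^m/T)^{w(h)}$.

For $u\in W$, take a compact open subgroup $C$ of $P/P(r)$ fixing $u$, with $r$ large. Define $\Phi_u$ by $\wh\Phi_u=\operatorname{vol}(C\check N)^{-1}1_{C\check N}\otimes u$. Then $\check Z(\Phi_u)=[u]$. By equivariance, $Z(\Phi_u)$ is independent of $C$ and depends only on $[u]\in W_{\check N}$. Call it $\Gamma(T)[u]$. The translates of the $\Phi_u$ span all the functions in question.
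\end{proof}

Formally $\Gamma_l$ is the Gauss integral $\int_{P_l}\psi(-\tr d^{-1}x)\,x\,dx$. For a representation $V$ we obtain continuous operators
\[\Delta_l^d=\Gamma_l\circ\wt d^{-1}:V_N\to V_N,\]
which commute with morphisms of representations.

\section{Invariance of the Gauss integral}

This section proves the following result.

\begin{theorem}\label{scalar}
Let $V$ be irreducible of conductor $m$, with $\End V=\C$. There is a series $\eta(T)=\sum\eta_lT^l\in\C((T))$ such that $\Delta_l^d=\eta_l$ on $V_{N_d}$ for every $d$ of degree $m$. For $d$ of larger degree, $\Delta_l^d=0$ on $V_{N_d}$.
\end{theorem}

Fix $d$ of degree $m$. In this section $W$ is the space of functions on $N\backslash P$ which are right invariant under an open subgroup, $\lambda:W\to\C$ is evaluation at $1$, and $I=\Ind W$. Morphisms $V\to I$ correspond to $N$-invariant functionals on $V$ with open kernel. So $I$ has a unique endomorphism $D_l$ such that
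\begin{equation}\label{Dl}
\lambda\bigl((D_l\phi)(g)\bigr)=\lambda\bigl(\Gamma_l[\phi(\wt d^{-1}*g)]\bigr).
\end{equation}
This is the Gauss integral acting on the left. We compare it with the Gauss integral acting on the right.

\begin{proposition}\label{leftright}
Let $d'$ have degree $m'\ge m$, and put $N'=N_{d'}$. On $I_{N'}$, the operator $\Delta_l^{d'}$ is induced by $D_l$ if $m'=m$, and is zero if $m'>m$.
\end{proposition}

We first express elements of $I$ through test functions. For $\Psi\in\Sch\otimes W$ and $g\in\wt G$, put
\[\A\Psi(g)=\int_{P_0}k^{-1}\cdot(\RR(g)\Psi)(dk),\qquad\check\A\Psi(g)=\int_{P_0}k\cdot(\FF\RR(g)\Psi)(dk).\]
Here $k$ acts on $W$, while $\RR$, $\LL$ and $\FF$ act only on $\Sch$.

\begin{lemma}\label{rep}
Let $\phi\in I$, $a,l\in\mathbb Z$ and $r\ge1$. There is $\Psi\in\Sch\otimes W$ such that
\begin{enumerate}
\item $\A\Psi=\phi$ over $t^{-r}E\cap G_{a,l}$;
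\item $\Psi_{t^{-r}E/t^rE}$ vanishes on every coset contained in $\{x:\det x\in t^a\OO\}\setminus G_{a,l}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Omega=t^{-r}E\cap G_{a,l}$ is compact modulo $P_0$. So there is a non-negative $\Psi^+\in\Sch$ such that $\beta(g)=\int_{P_0}(\RR(g)\Psi^+)(dk)$ is positive over $\Omega$. By lemma \ref{section}, $\phi/\beta$ is a locally constant function on $\Omega$. It is left invariant under a congruence subgroup, so it descends to $\Omega/t^{r'}E$ for large $r'\ge r$.

For large $r'$, the condition $\det x\in t^a\OO$ defines a closed subset of $t^{-r}E/t^{r'}E$, in which $\Omega/t^{r'}E$ is open and closed. Take the function on this closed subset which is $\Psi^+\phi/\beta$ on $\Omega$ and zero elsewhere. Extend it to a compactly supported locally constant function on $t^{-r}E/t^{r'}E$, and lift this to $\Sch\otimes W$. Both properties follow.
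\end{proof}

\begin{lemma}\label{left}
Let $B$ be a bounded set, and take $\Psi$ as in lemma \ref{rep} with $r$ sufficiently large. On $\wt B_{a+m',0}$ we have $\check\A\Psi=q^{lm+la/2}D_l\phi$ if $m'=m$, and $\check\A\Psi=0$ if $m'>m$.
\end{lemma}
\begin{proof}
Let $g\in\wt B_{a+m',0}$. The functionals $\lambda\circ k_1$, for $k_1\in P$, separate the points of $W$. Fix $k_1\in P_i$, and define $\Phi$ on $E/dE$ by $\Phi\,dx=(\FF\RR(k_1g)\Psi)(dx)$. Then
\[\lambda\bigl(k_1\check\A\Psi(g)\bigr)=\lambda Z_i(\Phi).\]
By \eqref{lift}, $\wh\Phi\,dk=(\RR(g')\Psi)(dk)$, where $g'=\wt d^{-1}k_1g$ lies over $G_{a+m'-m,\,i}$. So $\wh\Phi(k)$ is an integral of $\Psi$ over $(k+Ed)g'$. If $m'>m$, it vanishes for all $k$, by lemma \ref{rep}(ii).

If $m'=m$, the same reasoning shows that $\wh\Phi$ is supported in $P_{l-i}$. Choose $k_2\in P_{l-i}$. Lemmas \ref{gauss} and \ref{rep}(i) give
\[Z_i(\Phi)=q^{(l-i)m}\,\Gamma_l\check Z_{l-i}(\Phi),\qquad\check Z_{l-i}(\Phi)=[k_2^{-1}\A\Psi(k_2g')]=[k_2^{-1}\phi(k_2g')].\]
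The formula for $\langle\,,\rangle$ gives $k_2g'=q^{la/2+mi}\,k_2*\wt d^{-1}*k_1*g$. Therefore
\[Z_i(\Phi)=q^{lm+la/2}\,\Gamma_l[\phi(\wt d^{-1}*k_1*g)],\]
and \eqref{Dl} completes the proof.
\end{proof}

Next we give a criterion for equality in the coinvariants. For a lattice $\mathfrak u\subseteq tE$ closed under multiplication, put $\mu_{1+\mathfrak u}(\Psi)=\Psi_{E/\mathfrak u}(1)$. We rescale $\mu_{N'}$ so that it is the density at $1$ of $\Psi(dx)$ with respect to the measure $dx$ on $E/d'E$. Write $\Psi^h=\LL(h)^{-1}\Psi$.

\begin{lemma}\label{orbital}
Suppose that $\mu_{N'}(\Psi_1^h)=\mu_{N'}(\FF(\Psi_2^h))$ for all $h\in\wt B_{a,0}$. Then the function $\A\Psi_1-\check\A\Psi_2$ on $\wt B_{a,0}$ is killed by averaging on the right over any sufficiently large compact open subgroup of $N'/P(r')$, where $r'$ is large.
\end{lemma}
\begin{proof}
Choose $r$ such that $P(r)$ acts trivially on $W$ and $U_h=h^{-1}P(r)h$ lies in $N'$ for all $h\in B$. Put
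\[\vartheta(h)=\mu_{P(r)}(\RR(h)\Psi_1)-\mu_{P(r)}(\FF\RR(h)\Psi_2).\]
The function in the statement is $\int_{P_0/P(r)}k^{-1}\vartheta(kh)\,dk$, so it suffices to treat $\vartheta$.

There is a constant $c_h>0$ with $\mu_{P(r)}\circ\mathsf C(h)=c_h\mu_{U_h}$. We have $\RR(h)=\mathsf C(h)\LL(h)^{-1}$ and $\FF\RR(h)=\mathsf C(h)\FF\LL(h)^{-1}$. So for $y\in N'$,
\[\vartheta(hy)=c_h\bigl(\mu_{U_h}(\RR(y)\Psi_1^h)-\mu_{U_h}(\LL(y)\FF(\Psi_2^h))\bigr).\]
Take $r'$ such that $P(r')\subseteq U_h$ for all $h\in B$. The additive measures on $N'/P(r')$ and $U_h/P(r')$ are two-sided Haar measures, and are preserved by inversion. Hence the integral of $\vartheta(hy)$ over $U_h\backslash N'$ is a multiple of $\mu_{N'}(\Psi_1^h)-\mu_{N'}(\FF(\Psi_2^h))$, which is zero.

By lemma \ref{section} and the compactness of $P\backslash B$, the function $\vartheta$ is supported over $P(r)\Omega$ for a compact $\Omega\subseteq B_{a,0}$. Let $C$ be a compact open subgroup of $N'/P(r')$ containing the image of $\Omega^{-1}\Omega\cap N'$. For $h$ over $\Omega$, the function $y\mapsto\vartheta(hy)$ on $N'$ is supported in $U_hC$, so its average over $C$ is zero. Thus the average of $\vartheta$ vanishes over $P(r)\Omega C$, and it obviously vanishes elsewhere.
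\end{proof}

\begin{proof}[Proof of proposition \ref{leftright}]
Let $\phi\in I$, and take $\Phi'\in C_c^\infty(E/d'E)$ with $\wh{\Phi'}$ supported in $P_0$. Lift the measures $\Phi'\,dx$ on $N'\backslash P_l$ and $\wh{\Phi'}\,dk$ to compactly supported measures on $P$, using a continuous section of $\OO\to K$. Put
\[\phi_1=\int_{P_l}\Phi'(x)\,x\phi\,dx,\qquad\phi_2=\int_{P_0}\wh{\Phi'}(k)\,\wt{d'}k^{-1}\phi\,dk .\]
By definition $[\phi_1]=\Delta_l^{d'}[\phi_2]$ in $I_{N'}$, and the classes $[\phi_2]$ are dense. So we must show that $[\phi_1]=[D_l\phi_2]$ if $m'=m$, and $[\phi_1]=0$ if $m'>m$.

Fix a bounded set $B$ and an integer $a$. Choose $\Psi$ by lemma \ref{rep}, with $r$ large, and put
\[\Psi_1=q^{l(a+m')}\int_{P_l}\Phi'(x)\,\RR(x)\Psi\,dx,\qquad\Psi_2=\int_{P_0}\wh{\Phi'}(k)\,\RR(\wt{d'}k^{-1})\Psi\,dk .\]
Let $h\in\wt B_{a,0}$. Since $h*x=q^{la/2}hx$ for $x\in P_l$, we have $\A\Psi_1(h)=q^{lm'+la/2}\phi_1(h)$. By lemma \ref{left}, $\check\A\Psi_2(h)$ is $q^{lm+la/2}D_l\phi_2(h)$ if $m'=m$, and zero otherwise.

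We check the hypothesis of lemma \ref{orbital}. For $x\in P_l$ we have $\LL(h)^{-1}\RR(x)=q^{-la}\RR(x)\LL(h)^{-1}$. Also, $\mu_{N'}(\RR(x)\Psi^h)$ is $q^{-lm'}$ times the density of $\Psi^h$ at $x$. By lemma \ref{rep}(ii), the measure $\Psi^h(dx)$ on $E/d'E$ is supported in $P_l$. Hence
\[\mu_{N'}(\Psi_1^h)=\int_E\Phi'(x)\,\Psi^h(dx).\]
On the other hand, $\LL(h)$ commutes with $\RR(\wt{d'}k^{-1})$ for $k\in P_0$. By \eqref{lift} and Fourier inversion,
\[\mu_{N'}\bigl(\FF\RR(\wt{d'}k^{-1})\Psi^h\bigr)=\int_E\psi(-\tr d'^{-1}xk)\,\Psi^h(dx).\]
Integrating against $\wh{\Phi'}(k)\,dk$ gives $\mu_{N'}(\FF(\Psi_2^h))=\int_E\Phi'(x)\Psi^h(dx)$, as required.

The restriction of an element of $I$ to $\wt B$ is determined by its values on finitely many sets $\wt B_{a,0}$. So lemma \ref{orbital} proves the desired equality in the $N'$-coinvariants of every discrete quotient of $I$.
\end{proof}

\begin{proof}[Proof of theorem \ref{scalar}]
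Choose $d$ of degree $m$ with $V_N\ne0$. There is then a non-zero morphism $V\to I$, which identifies $V$ with a closed subspace of $I$. Consider the composite
\[V\to I\xrightarrow{D_l}I\to I/V .\]
On $I_N$ we have $D_l=\Delta_l^d$, and this preserves the image of $V_N$. So the composite is zero on $V_N\ne0$. It is therefore not an embedding, and so it is zero.

Thus $D_l$ preserves $V$, and acts on it by a scalar $\eta_l$. For every $d'$, the map $V_{N'}\to I_{N'}$ is injective, so proposition \ref{leftright} gives the values of $\Delta_l^{d'}$. Finally $\eta_l=0$ for $l\ll0$, since on a discrete quotient $\Gamma(T)$ takes values in Laurent series.
\end{proof}

\section{The contribution of the singular matrices}

We do not yet know that $\eta$ is non-zero or rational. To prove this we study the complement of $N\backslash P$ in $E/dE$. The argument is inductive and requires a larger family of spaces. In this section $W$ is any smooth $P$-module.

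Fix $d$ of degree $m$, and $0\le j\le n$ such that the last $j$ entries of $d$ equal $t$. Let $\fB$ be the hereditary order of those $x\in E$ with $x_{il}\in t\OO$ whenever $i<l$ and $l>n-j$. Its radical is $t\fB^\perp$. Put
\[H=\fB^\times,\qquad N_j=1+d\fB^\perp,\qquad\check N_j=1+\fB^\perp d=d^{-1}N_jd .\]
Let $A_j\cong(\OO^\times)^j$ be the diagonal torus in the last $j$ places. Let $A_j^0$ be the subgroup whose entries reduce to units of the ring of integers of $K$. Put
\[S_j(d)=A_jN_j,\qquad S_j^0(d)=A_j^0N_j,\qquad\check S_j^0(d)=A_j^0\check N_j .\]
The last two groups are quasi-unipotent. The quotient $S_j/S_j^0$ is free abelian on $z_1,\dots,z_j$, the elements of $A_j$ with one entry $\varpi$ and the others $1$.

\begin{definition}
A \emph{special subgroup} of degree $m$ and rank $j$ is a subgroup $S$ of $P$ which is $G$-conjugate to such an $S_j(d)$. It comes with the corresponding subgroup $S^0$ and generators $z_i$ of $S/S^0$.
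\end{definition}

Under our pairing of $E/dE$ with $E/Ed$, the subquotients $\fB/d\fB^\perp$ and $\fB/\fB^\perp d$ are dual. They decompose, compatibly with the duality, as
\[\fB/d\fB^\perp=Y\oplus K^j,\qquad\fB/\fB^\perp d=\check Y\oplus K^j .\]
Here $Y$ is the right $\fB$-module formed by the first $n-j$ rows, $\check Y$ is the left module formed by the first $n-j$ columns, and $K^j$ records the last $j$ diagonal entries. The images of $H$ are open orbits $Y^\circ\subseteq Y$ and $\check Y^\circ\subseteq\check Y$.

Let $H^0\subseteq H$ be the subgroup on which the determinants of the diagonal blocks of the reduction have absolute value $1$. The group $\Xi=H/H^0$ is free abelian. Its generators $\xi$ are the images of the diagonal matrices with one entry $\varpi$ and the others $1$.

\begin{lemma}\label{stab}
There is a finite set $\mathcal L(d,j)$ of special subgroups of $H$ with the following properties.
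\begin{enumerate}
\item Each member has either degree $<m$ and rank $0$, or degree $m$ and rank $j+1$. In the second case its generators map onto those of $\Xi$.
\item Every $H$-orbit in $Y\setminus Y^\circ$ or $\check Y\setminus\check Y^\circ$ contains a point fixed by a member.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Lambda=\OO^n$, with basis $e_i$, and $Q=\bigoplus_{i\le n-j}\OO/t^{a_i}$, so that $\ell(tQ)=m-n$. For $0\le i\le j$ let $\Lambda_i=t\Lambda+\langle e_{n-i+1},\dots,e_n\rangle$. Then $H$ is the stabiliser of the $\Lambda_i$. The module $Y$ consists of the maps $y:\Lambda\to Q$ with $y(\Lambda_j)\subseteq tQ$, and $Y^\circ$ consists of the surjective ones.

Suppose $y$ is not surjective. It is fixed by every $h\in H$ with $(h-1)\Lambda\subseteq\ker y$. Put $\Lambda'=\ker y\cap t\Lambda$, so that
\[\ell(\Lambda/\Lambda')=n+\ell(y(t\Lambda))\le m .\]

Suppose that the inequality is strict. Since $H$ contains an Iwahori subgroup, we may translate $y$ so that $\Lambda'=d'\Lambda$ with $d'$ diagonal. Then $y$ is fixed by $N_{d'}$, which has degree $<m$.

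Otherwise $y(t\Lambda)=tQ$. The map $\Lambda/t\Lambda\to Q/tQ=K^{n-j}$ is not surjective, so its kernel contains $\Lambda_{j+1}/t\Lambda$ for some $\Lambda_{j+1}\supset\Lambda_j$ with quotient of length one. As $y(\Lambda_{j+1})\subseteq y(t\Lambda)$, each $\Lambda_i/\Lambda_{i-1}$ with $i\le j+1$ is generated by some $f_i\in\ker y$. The $f_i$ span a direct summand of $\Lambda$ contained in $\ker y$. Choose a complement, and a basis of it adapted to its intersection with $\Lambda'$. Followed by $f_{j+1},\dots,f_1$, this is a basis of $\Lambda$ which differs from the standard one by an element of $H$. After translating $y$, its last $j+1$ columns vanish and $\Lambda'=d'\Lambda$, where $d'$ has degree $m$ and its last $j+1$ entries equal $t$. Then $y$ is fixed by $S_{j+1}(d')$.

For $\check Y$ we use the anti-automorphism $\tau_j(x)=\omega x^{\mathsf T}\omega^{-1}$, where $\omega=\diag(t1_{n-j},\omega_0)$ and $\omega_0$ is the antidiagonal permutation matrix. It preserves $\fB$ and $d$, and permutes the generators of $\Xi$. It exchanges $Y$ with $\check Y$. It also carries the subgroups just found to special ones. Indeed $N_{d'}^{\mathsf T}=d'^{-1}N_{d'}d'$, and $\tau_j(S_{j+1}(d'))$ is conjugate to $\tau_{j+1}(S_{j+1}(d'))=d'^{-1}S_{j+1}(d')d'$.
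\end{proof}

Let $H$ act on $C_c^\infty(Y)\otimes W$ by $(h\Phi)(y)=h\Phi(yh)$. Let $\Theta$ be the $\C[\Xi]$-module of $H^0$-coinvariants. Let $\Theta^\circ$ be the image in $\Theta$ of the functions supported in $Y^\circ$, and $\check\Theta^\circ$ the image of those whose Fourier transform is supported in $\check Y^\circ$.

\begin{proposition}\label{boundary}
For each non-zero polynomial $b$ there is a non-zero polynomial $b'$, equal to $1$ if $b=1$, with the following property. Suppose that $W_S=0$ for the $S\in\mathcal L(d,j)$ of degree $<m$, and that $b(z_i)W_{S^0}=0$ for the remaining $S$ and all $i$. Then $b'(\xi)$ kills $\Theta/\Theta^\circ$ and $\Theta/\check\Theta^\circ$ for every generator $\xi$ of $\Xi$.
\end{proposition}
\begin{proof}
For a locally closed $H$-stable $Y'\subseteq Y$, put
\[\Theta(Y')=(C_c^\infty(Y')\otimes W)_{H^0}=(C_c^\infty(Y')\otimes W\otimes\C[\Xi])_H .\]
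Then $\Theta/\Theta^\circ=\Theta(Y\setminus Y^\circ)$.

First take one orbit $yH$, with $y$ fixed by $S\in\mathcal L(d,j)$. It is open in $y\fB$, and we give it the additive Haar measure of that module. As in lemma \ref{gauss}, normalised characteristic functions of small neighbourhoods of $y$ define a map $W_{S^0}\to\Theta(yH)$, whose image generates over $\C[\Xi]$. This map intertwines the actions of $z_i$ up to the modulus of $z_i$ on $y\fB$, which is $q^e$ with $|e|\le\ell(Y)$. So $\Theta(yH)$ is killed by $\prod_{|e|\le\ell(Y)}b(q^e\xi)$.

Now stratify $Y\setminus Y^\circ$ by $\ell(y\fB)$. The length of the image of a linear map is lower semicontinuous, as one sees from the Fitting ideal of the cokernel. So we obtain a filtration by closed sets, with at most $\ell(Y)$ strata. Since $\fB$ is semilocal, $yH$ is the set of generators of $y\fB$. Hence on the stratum of length $i$ the orbit relation is the closed condition $\ell(y\fB+y'\fB)\le i$.

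For an action with closed orbit relation, the coinvariants are the compactly supported sections of a sheaf on the quotient, whose stalks are the coinvariants of the orbits \cite[2.36 and \S6]{BZ}. So the polynomial above kills $\Theta(Y')$ for each stratum $Y'$, and a fixed power of it kills $\Theta/\Theta^\circ$.

The same argument applies to $\check Y$, since the Fourier transform is $H$-equivariant up to a positive character of $\Xi$.
\end{proof}

It remains to relate $Y$ to the Gauss integral. Let $\theta(h)$ and $\check\theta(h)$ be the moduli of left and right multiplication by $h\in H$ on $E/\fB$. For $y\in Y^\circ$, let $x_y\in H$ have first $n-j$ rows $y$ and last $j$ rows those of the identity. Define $k_y$ for $y\in\check Y^\circ$ similarly, using columns. For $\Phi\in C_c^\infty(Y)\otimes W$ put
\begin{align*}
Z_Y(\Phi)&=\int_{Y^\circ}\theta(x_y)\,T^{w(x_y)}\,[x_y\Phi(y)]\,dy&&\in W_{S_j^0}((T)),\\
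\check Z_Y(\Phi)&=\int_{\check Y^\circ}\check\theta(k_y)\,(q^m/T)^{w(k_y)}\,[k_y^{-1}\wh\Phi(y)]\,dy&&\in W_{\check S_j^0}((T^{-1})).
\end{align*}
Both factor through $\Theta$. They take Laurent polynomial values on $\Theta^\circ$ and $\check\Theta^\circ$ respectively, and these values include all constants. Since $x_yz_i=z_ix_{yz_i}$, the map $Z_Y$ intertwines $z_i$ with a fixed positive multiple of $z_i$.

\begin{proposition}\label{factor}
There are positive multiples $y_i$ of the $z_i$, independent of $W$, and a series
\[\zeta(T)=c\prod_{i=1}^j(y_iT)^e\,\frac{1-qy_iT}{1-y_iT}\qquad(c\in\C^\times,\ e\in\mathbb Z)\]
with the following property. If $\wh\Phi$ is supported in $\check Y^\circ$, then $\check Z_Y(\Phi)$ lifts to some $u\in W_{\check N}[T^{\pm1}]$ such that $\zeta(T)Z_Y(\Phi)$ is the image of $\Gamma(T)u$.
\end{proposition}
\begin{proof}
We use parabolic descent, as in \cite[\S3]{GJ}. For a $W$-valued Schwartz--Bruhat function $\varphi$ on $\fB/d\fB^\perp$, put
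\begin{align*}
Z_H(\varphi)&=\int_{N_j\backslash H}\theta(h)\,T^{w(h)}[h\varphi(h)]\,dh,\\
\check Z_H(\varphi)&=\int_{H/\check N_j}\check\theta(h)\,(q^m/T)^{w(h)}[h^{-1}\wh\varphi(h)]\,dh .
\end{align*}
The measures are additive, and the coefficients lie in $W_{N_j}$ and $W_{\check N_j}$.

Let $\kappa(h)$ be the modulus of right multiplication by $h$ on $\fB/d\fB^\perp$. The action of $h$ on $\varphi$ multiplies $Z_H$ by $\theta(h)^{-1}\kappa(h)^{-1}T^{-w(h)}$, and $\check Z_H$ by $\check\theta(h)(q^m/T)^{w(h)}$. Consider the filtration $dE\subseteq d\fB^\perp\subseteq\fB\subseteq E$, whose first quotient is dual to $E/\fB$. It gives $\theta\kappa\check\theta=|\det|^m$, so the two factors agree. The proof of lemma \ref{gauss} now yields a map $\Gamma_H(T):W_{\check N_j}\to W_{N_j}((T))$ with $Z_H=\Gamma_H\check Z_H$ whenever $\wh\varphi$ is supported in $H/\check N_j$.

We claim that $\Gamma_H$ is induced by $\Gamma$, up to a positive constant. Given $u\in W_{\check N}$, choose $\Phi_0$ on $E/dE$ with $\wh\Phi_0$ supported in $P_0$ and $\check Z(\Phi_0)=u$. By averaging, we may assume that $\Phi_0$ is invariant under a compact subgroup of $P/P(r)$ which maps onto the standard maximal compact subgroup of $\GL_n(K)$. Obtain $\varphi$ by restricting $\Phi_0$ to $\fB/dE$ and integrating along $d\fB^\perp/dE$. Then $\wh\varphi$ is obtained from $\wh\Phi_0$ in the corresponding way. In $Z(\Phi_0)$ and $\check Z(\Phi_0)$, integrate first over the fibres of reduction modulo $t$, and then apply the Iwasawa integration formula on $\GL_n(K)$. This shows that their images are fixed positive multiples of $Z_H(\varphi)$ and $\check Z_H(\varphi)$, and proves the claim.

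Finally take $\varphi=\Phi\otimes\varphi_0^{\otimes j}$, where $\wh\varphi_0$ is the characteristic function of $\{x\in K:|x|=1\}$. The image of $\check Z_H(\varphi)$ is a positive multiple of $\check Z_Y(\Phi)$. Writing $h=ax_y$ with $a\in A_j$, the image of $Z_H(\varphi)$ is $Z_Y(\Phi)$ times $j$ Tate integrals. With $y_i=q^{-1}\theta(z_i)z_i$, these are
\[\int_{K^\times}\varphi_0(a)\,(y_iT)^{\operatorname{ord}a}\,d^\times a=c'(y_iT)^e\,\frac{1-qy_iT}{1-y_iT},\]
where $c'\ne0$ and $e$ depend only on $\psi$ and the measures.
\end{proof}

\section{Proof of the functional equation}

Let $V$ be as in theorem \ref{main}, and let $\eta$ be given by theorem \ref{scalar}. By the definition of the conductor, $V_S=0$ for special subgroups of degree $<m$ and rank $0$. Let $j_0\ge0$ be the largest rank of a special subgroup $S$ of degree $m$ with $V_{S^0}\ne0$.

\begin{proposition}\label{finite}
\begin{enumerate}
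\item $\eta(T)=cT^a\,p_0(qT)/p_0(T)$, where $c\ne0$ and $p_0\in\C[T]$ has degree $j_0$ and constant term $1$.
\item For each special subgroup $S$ of degree $m$ and positive rank, there is a non-zero polynomial $b$ such that $b(z_i)V_{S^0}=0$ for all $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assertion (ii) is invariant under conjugation of $S$, so we may take $S=S_j(d)$. We argue by descending induction on $j$, and prove (i) at the step $j=j_0$. For $j>j_0$ take $b=1$.

Let $j\le j_0$. By induction, proposition \ref{boundary} applies to all discrete quotients of $V$ with a single polynomial $b'$, and $b'=1$ if $j=j_0$.

Let $W$ be a discrete quotient of $V$. Choose a larger one, $W'$, such that both the identity and $\wt d$ induce surjections $W'\to W$. Call these $\pi$ and $\delta$. Theorem \ref{scalar} says that $\pi\Gamma(T)=\eta(T)\delta$ on $W'_{\check N}$. Put $R=\C[S/S^0]$ and $\rho=\eta/\zeta\in R((T))$. Proposition \ref{factor}, applied to $W'$, gives
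\begin{equation}\label{rho}
\pi Z_Y(\Phi)=\rho\cdot\delta\check Z_Y(\Phi)\qquad(\Phi\in\check\Theta^\circ).
\end{equation}

Let $u\in W_{S^0}$. If $j=j_0$, put $u'=u$, and read $b'(z_i)$ below as $1$. Otherwise fix $i$ and put $u'=b''(z_i)u$, where $b''$ is the rescaling of $b'$ for which $Z_Y\circ b'(z_i)=b''(z_i)Z_Y$. We use \eqref{rho} in two ways.

Choose $\Phi\in\check\Theta^\circ$ with $\delta\check Z_Y(\Phi)=u$. Then $b'(z_i)\Phi\in\Theta^\circ$, so $\rho u'=\pi Z_Y(b'(z_i)\Phi)$ is a Laurent polynomial.

Choose instead $\Phi\in\Theta^\circ$ with $\pi Z_Y(\Phi)=u$. Then $b'(z_i)\Phi\in\check\Theta^\circ$, so $u'$ is $\rho$ times a Laurent polynomial.

When $j=j_0$ we can arrange that $u'\ne0$, and the second statement shows that $\eta\ne0$. So $\rho$ is invertible in $R((T))$, at this step and all later ones. Thus both $\rho u'$ and $\rho^{-1}u'$ are Laurent polynomials.

Suppose that $u'\ne0$, and put $\bar R=R/\operatorname{Ann}(u')$. Write $\eta=cT^a\eta_1$ with $\eta_1\in1+T\C[[T]]$, and put $p(T)=\prod_{i=1}^j(1-y_iT)$. We have shown that
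\[\rho_1=\eta_1(T)\,p(T)/p(qT)\]
is a unit of the polynomial ring $\bar R[T]$. Modulo a maximal ideal of $\bar R$ it is therefore $1$. Hence $\eta_1=p_0(qT)/p_0(T)$, where $p_0\in\C[T]$ has degree $j$ and constant term $1$. At the step $j=j_0$ this proves (i).

A power series fixed by $T\mapsto qT$ is constant, so $p_0$ is determined by $\eta_1$. Therefore $u'\ne0$ forces $j=j_0$. For $1\le j<j_0$ we conclude that $b''(z_i)$ kills every $W_{S^0}$, which gives (ii).

For $j=j_0$, we have $p_0(qT)p(T)=\rho_1\,p_0(T)p(qT)$ in $\bar R[T]$. Both $p_0(qT)p(T)$ and $p_0(T)p(qT)$ have degree $2j$ and invertible leading coefficient, so $\rho_1=1$. Then $p/p_0$ is fixed by $T\mapsto qT$, so $p=p_0$ in $\bar R[T]$. Thus $y_i^jp_0(y_i^{-1})$ kills $u$. This polynomial is independent of $u$ and $W$, which gives (ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Take $j=0$, so that $Y=E/dE$ and $H=P$. The generator $\xi$ of $\Xi$ multiplies both $Z$ and $\check Z$ by $q^m/T$. By propositions \ref{finite}(ii) and \ref{boundary}, there is a non-zero polynomial $b'$ with $b'(\xi)\Theta\subseteq\Theta^\circ\cap\check\Theta^\circ$, for all discrete quotients of $V$ and each of the finitely many $d$ of degree $m$.

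So $b'(q^m/T)Z(\Phi,f,s)$ and $b'(q^m/T)\check Z(\Phi,f,1-s)$ are Laurent polynomials in $T$. This proves (i). Applying lemma \ref{gauss} and theorem \ref{scalar} to $b'(\xi)(\Phi\otimes v)$, we see that the first of these polynomials is $\eta(T)$ times the second. So (ii) holds with $\gamma=\eta^{-1}$, and $\gamma$ is unique because some $Z(\Phi,f,s)$ is non-zero. Finally (iii) is proposition \ref{finite}(i).
\end{proof}

\section{Lifting from the residue field and related problems}

\subsection{Lifting representations}
When $d=t$, the integrands of our zeta integrals are lifted functions in the sense of \cite{Mor2}. Put $\psi_K(\bar x)=\psi(t^{-1}x)$, and let $\gamma(s,\sigma,\psi_K)$ be the gamma factor attached by \cite[Theorem 3.3]{GJ} to an irreducible smooth representation $\sigma$ of $\GL_n(K)$.

\begin{theorem}\label{lifting}
For every such $\sigma$ there is an irreducible representation $V$ with $\End V=\C$, of conductor $n$, which has $\sigma$ as a discrete quotient and satisfies $\gamma(s,V,\psi)=\gamma(s,\sigma,\psi_K)$.
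\end{theorem}

We shall find $V$ inside $\Ind\sigma$, by means of a descending chain condition.

\begin{lemma}\label{chain}
Let $(V_i)$ be a downward directed family of closed $P$-stable subspaces of $\Ind\sigma$, such that each $gV_i$, for $g\in\wh G$, contains a member of the family. Then the images of the $V_i$ in any discrete quotient are eventually constant, and $\bigcap V_i$ maps onto the limit.
\end{lemma}
\begin{proof}
Call a special subgroup $S$ \emph{good} if the images of the $V_i$ in $W_{S^0}$ are eventually constant for every discrete quotient $W$ of $\Ind\sigma$. By hypothesis this is invariant under conjugation. We show that every $S=S_j(d)$ is good, by induction on the degree and descending induction on the rank.

In degree $n$ we have $S^0\supseteq P(1)$. The group $P$ has finitely many orbits on each $P\backslash B$. Each orbit contributes to the $P(1)$-coinvariants a representation of $\GL_n(K)$ parabolically induced from a twisted Jacquet module of $\sigma$. So $W_{P(1)}$ has finite length, and $S$ is good.

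Let $d$ have degree $>n$. Matrix coefficients embed $\Ind\sigma$ in the representation $I$ attached to the matrix $t$ in section 3. By proposition \ref{leftright}, the map $\Gamma(T)$ attached to $d$ vanishes for $W$, and hence for its subquotients. Let $W_i$ be the image of $V_i$ in $W$. The members of $\mathcal L(d,j)$ are good. So there is $i_0$ such that, for $V_i\subseteq V_{i_0}$, the module $W_{i_0}/W_i$ satisfies the hypothesis of proposition \ref{boundary} with $b=1$. For this module $\Theta=\check\Theta^\circ$, and so $Z_Y=0$ by proposition \ref{factor}. Hence $(W_{i_0}/W_i)_{S^0}=0$, and $S$ is good.

Taking $S=P(r)$ with $r$ large proves the first assertion. The limiting images form a countable surjective inverse system with limit $\bigcap V_i$, which proves the second.
\end{proof}

\begin{proof}[Proof of theorem \ref{lifting}]
A non-zero invariant subspace of $\Ind\sigma$ maps onto $\sigma$. By lemma \ref{chain} and Zorn's lemma there is a minimal non-zero closed invariant subspace $V$. If $U$ is a proper open subspace of $V$, then $\bigcap_BU_B=0$ by minimality. Lemma \ref{chain}, applied to the $U_B$, shows that they form a basis at $0$. So $V$ is irreducible.

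The division algebra $\End V$ embeds in the space of continuous $P$-maps $V\to\sigma$. This has countable dimension, because each $W_{P(1)}$ has finite length. So $\End V=\C$. The conductor is $n$, since $V$ maps onto $\sigma$.

The central element $\wt t$ acts by a scalar. Twisting $V$ by a character $g\mapsto c^{\nu(g)}$, we may assume that this scalar is $1$. For $d=t$ and coefficients coming from $\sigma$, our zeta integrals are then those of \cite{GJ}.
\end{proof}

\subsection{Highly ramified twists}

\begin{proposition}
Let $V$ be as in theorem \ref{main}, with $V_{P(r)}\ne0$ for some $r\ge1$. Let $\chi$ be a character of $F^\times$, smooth on $\OO^\times$, which is trivial on $1+t^a\OO$ but not on $1+t^{a-1}\OO$, where $a\ge2r$. Then $V\otimes(\chi\circ\det)$ has conductor $na$, and its gamma factor depends only on $\psi$, $\chi$ and the central character of $V$.
\end{proposition}
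\begin{proof}
Take $d=t^a$, and choose $b\in\OO^\times$ with $\chi(1+y)=\psi(t^{-a}by)$ for $y\in t^{a-r}\OO$. Let $W\ne0$ be a discrete quotient of $V$ on which $P(r)$ acts trivially, and consider $Z_l(\Phi)$ for the module $W\otimes(\chi\circ\det)$. Integrate first over cosets of $t^{a-r}E$. The coset of $x$ involves only the values $\wh\Phi(k)$ with $k\equiv bx^{-1}\bmod t^r$.

Applying this to the functions $\Phi_u$ of lemma \ref{gauss}, we see that $\Gamma(T)$ is the scalar by which $b$ acts on $V$, times the series $\Gamma(T)$ of the one-dimensional module $\chi\circ\det$. The latter is non-zero, because for that module $Z_0$ is non-zero and depends only on the restriction of $\wh\Phi$ to a single $P_l$. Theorem \ref{scalar} now shows that the conductor is $na$. Since $\wt d$ is central, the second assertion follows too.
\end{proof}

\subsection{Further problems}
Our results are confined to the critical level and to non-archimedean $K$. The representations of \cite{BK3} have level zero, and we have not compared our factors with those of \cite{FK}. We expect $\gamma(s,V,\psi)$ to be multiplicative under a suitable parabolic induction, and to enter a global functional equation for curves over $K$. Neither statement is proved here.

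\end{document}
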